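# A short proof of the looseness criterion for fibre-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Koschorke showed that, in a stable range of dimensions, two fibre-preserving maps can be made coincidence free precisely when a normal bordism invariant vanishes. We give a short proof. It does not realize a given nullbordism as the exact coincidence set of a homotopy. Instead it admits extra coincidences, and then avoids all coincidences at once by stopping the homotopy at a time which depends on the point.

*Mathematics Subject Classification.* Primary 55M20; Secondary 55R05, 57R90.

*Keywords.* Coincidence, map over $B$, normal bordism, $\omega$-invariant, general position.

## 1. Introduction and outline of the proof

Our setting is a commutative triangle

$$\begin{matrix} M^m & & \xrightarrow{\ f_1,\ f_2\ } & & N^n\\ & {\scriptstyle p_M}\searrow & & \swarrow{\scriptstyle p_N} & \\ & & B^b & & \end{matrix}\tag{1.1}$$

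in which $p_M$ and $p_N$ are smooth fibre bundles. The three manifolds are connected and have no boundary, and $M$ and $B$ are compact. Continuous maps and homotopies which commute with the projections are said to be *over $B$*.

**Question 1.2.** When is $(f_1,f_2)$ *loose over $B$*, that is, homotopic over $B$ to a pair of maps which agree nowhere?

We recall the invariant with which Gonçalves and Koschorke [2] answer this question. Put $d:=n-b$ and $\xi:=f_1^*TF(p_N)$, where $TF(p_N)$ is the vertical tangent bundle of $N$. Thus $\xi$ has rank $d$.

Call the pair *generic* if $(f_1,f_2):M\to N\times_BN$ is smooth and transverse to the diagonal. The invariant of an arbitrary pair is defined by first deforming it over $B$ to a generic one, and this does not affect looseness. So we assume from now on that $(f_1,f_2)$ is generic. Then

$$C:=\{x\in M\mid f_1(x)=f_2(x)\}\tag{1.3}$$

is a closed manifold of dimension $m-d$, and $df_2-df_1$ induces an isomorphism

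$$\bar g_B^{\#}:\nu(C,M)\cong\xi|C.\tag{1.4}$$

With the help of a metric on $M$ this gives $\bar g_B:TC\oplus\xi|C\cong TM|C$. Constant paths lift the inclusion $C\subset M$ to a map $\tilde g_B$ into the space

$$E_B:=\{(x,\theta)\mid x\in M,\ \theta \text{ a path from } f_1(x) \text{ to } f_2(x) \text{ in } p_N^{-1}(p_M(x))\}.\tag{1.5}$$

The projection $pr:E_B\to M$ is a Serre fibration, since it is locally a pullback of the end point fibration $F^I\to F\times F$, where $F$ is the fibre of $p_N$ and $I=[0,1]$. The invariant is the normal bordism class

$$\tilde\omega_B(f_1,f_2):=[C,\tilde g_B,\bar g_B]\in\Omega_{m-d}\big(E_B;\,pr^*(\xi-TM)\big).\tag{1.6}$$

By definition it vanishes when there is a *nullbordism* $(W,\tilde G,\bar G)$. Here $W$ is a compact manifold with boundary $C$, the map $\tilde G:W\to E_B$ extends $\tilde g_B$, and, with $G:=pr\circ\tilde G$,

$$\bar G:\ TW\oplus G^*\xi\oplus\mathbb R^k\ \cong\ G^*TM\oplus\mathbb R\oplus\mathbb R^k\tag{1.7}$$

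extends the stabilization of $\bar g_B$, the inward normal of $C$ corresponding to $1\in\mathbb R$.

**Theorem 1.1** ([2], Theorem 1.1). *If $m<2(n-b)-2$, then the vanishing of $\tilde\omega_B(f_1,f_2)$ is necessary and sufficient for $(f_1,f_2)$ to be loose over $B$.*

Since $\dim W=m-d+1$, the dimension hypothesis says exactly that

$$\dim W\le d-2.\tag{1.8}$$

Two methods are known for results of this kind. The geometric one goes back to the generalized Whitney trick of Hatcher and Quinn [4]. Koschorke applied it when $B$ is a point ([7], Theorem 1.10; see also [8], §3), and [2] outlines the adaptation to a general base. For fibrewise intersections see also Sunyeekhan [9]. In this method one builds a homotopy whose coincidence set is exactly $W\subset M\times I$. It is defined on a tubular neighbourhood of $W$, then across the "shadow" which $W$ casts in the $I$-direction, and then on the rest of $M\times I$. New coincidences have to be excluded at each stage.

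The homotopy theoretic method of Klein and Williams [6] uses the Blakers–Massey and Freudenthal theorems, Poincaré duality with coefficients in a spectrum, and a formula for the stable homotopy type of a complement. Crabb [1] treats coincidences in this spirit by fibrewise stable homotopy theory.

The proof below needs neither the stagewise construction nor any stable homotopy theory. The homotopy extension property gives *some* homotopy $H$ of $f_2$ which agrees with $f_1$ on $W$, and a convex combination isolates $W$ from the set $K$ of all other coincidences (section 3). We never remove $K$. By (1.8) and general position, $W$ and $K$ have disjoint projections to $M$. So we can run $H$ to its end over the first projection and not start it at all over the second. The resulting map has no coincidence with $f_1$ (section 2).

The embedding of $W$ (Lemma 3.1) and the count $\dim W+1<d$ come from the geometric method. Passing between two sets along the graph of a function is the device used in the elementary proof of homotopy excision (see [3], proof of Theorem 4.23). Our contribution is the observation that it can replace the Whitney trick here.

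Besides transversality, tubular neighbourhoods and triangulations, we use three textbook facts (see [5], Chapter 2, for the first and [3], §4.2, for the others).

**(A)** Let $W$ be a compact manifold and $X$ a manifold without boundary, with $2\dim W<\dim X$. If a map $W\to X$ is a smooth embedding near a closed subset, then an arbitrarily small homotopy, fixed on that subset, turns it into a smooth embedding.

**(B)** Serre fibrations have the relative homotopy lifting property for CW pairs $(X,A)$. In particular, given a section of a fibre bundle over $X$, every deformation of its restriction to $A$ extends to a deformation of the section.

**(C)** The pair $(GL_{l+d}(\mathbb R),GL_d(\mathbb R))$ is $(d-1)$-connected.

## 2. Stopping a homotopy

Maps $M\to N$ over $B$ are the sections of the bundle $P:=M\times_BN\to M$. Choose a metric on $N$. The exponential maps of the fibres of $p_N$ identify a small open disc bundle in $\xi$ with a neighbourhood of the section $f_1$ in $P$. After a radial rescaling, which we take to be the identity near the zero section, we obtain an open inclusion over $M$,

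$$\xi\subset P,\qquad\text{with } f_1 \text{ as the zero section.}\tag{2.1}$$

Accordingly, coincidences with $f_1$ will be called *zeros*. Wherever sections take values in $\xi$ we may form their linear combinations. Near $C$ the map $f_2$ is a section of $\xi$, and its normal derivative along $C$ is (1.4).

Let $\pi:M\times I\to M$ be the projection. We keep the names $\xi$ and $P$ for the pullbacks under $\pi$. A homotopy over $B$ is then a section $H$ of $P$ over $M\times I$. We write $H_0:=H(\cdot,0)$.

**Proposition 2.1.** *Let $H$ be a homotopy over $B$ whose zero set is the disjoint union of two compact sets $W$ and $K$ with*

$$W\cap(M\times\{1\})=\emptyset,\qquad K\cap(M\times\{0\})=\emptyset.\tag{2.2}$$

*If $W$ is a smooth submanifold, possibly with boundary, of dimension at most $d-2$, then $H_0$ is homotopic over $B$ to a map without zeros.*

*Proof.* Suppose first that

$$\pi(W)\cap\pi(K)=\emptyset.\tag{2.3}$$

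Choose a continuous function $\lambda:M\to I$ which is $1$ on $\pi(W)$ and $0$ on $\pi(K)$, and put

$$f(x):=H(x,\lambda(x)).\tag{2.4}$$

Then $H(x,t\lambda(x))$ is a homotopy over $B$ from $H_0$ to $f$. If $(x,\lambda(x))\in W$, then $\lambda(x)=1$. If $(x,\lambda(x))\in K$, then $\lambda(x)=0$. Both contradict (2.2), so $f$ has no zeros.

It remains to achieve (2.3) by general position. The set $S:=\pi(W)\times I$ is the image of a smooth map $j$ defined on the manifold $W\times I$, of dimension less than $d$. Hence the sections of $\xi$ without zeros on $S$ are dense among all continuous sections. Indeed, let $\tau_0$ be a smooth section, and let $e_1,\dots,e_l$ be smooth sections which span $\xi$. The pairs $(u,a)\in(W\times I)\times\mathbb R^l$ such that $\tau_0+\sum a_ie_i$ vanishes at $j(u)$ form a manifold of dimension $\dim W+1+l-d<l$. So the vectors $a$ which occur form a null set.

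Pick a function $\mu:M\times I\to I$ which is $1$ on an open neighbourhood $V$ of $K$, and whose support $L$ misses $W\cup(M\times\{0\})$ and satisfies $H(L)\subset\xi$. On $L$ replace $H$ by

$$(1-\mu)H+\mu\tau,$$

where $\tau$ has no zeros on $S$ and is close to $H$ on $L$. As $H$ has no zeros on the compact set $L\setminus V$, neither has the new section if $\tau$ is close enough. Its zeros in $L$ are therefore zeros of $\tau$, and they form a compact set disjoint from $S$. This set is the new $K$. Now (2.2) and (2.3) both hold, and $W$ and $H_0$ have not changed. $\square$

## 3. Nullbordisms and homotopies

We first bring a nullbordism into the usual embedded form. We identify $M$ with $M\times\{0\}$.

**Lemma 3.1.** *Let $m<2d-2$ and $\tilde\omega_B(f_1,f_2)=0$. Then there is a compact submanifold $W\subset M\times[0,1)$ of dimension $m-d+1$, with boundary $C$ and equal to $C\times I$ near $M\times\{0\}$, such that*

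*(a) the sections $f_2\circ\pi$ and $f_1\circ\pi$ of $P|W$ are homotopic through sections, relative to $C$;*

*(b) $\bar g_B^{\#}$ extends to a smooth isomorphism $\Phi:\nu\cong\xi|W$, where $\nu:=\nu(W,M\times I)$.*

*Proof.* Take a nullbordism $(W,\tilde G,\bar G)$. By (B) and the homotopy invariance of induced vector bundles, $\tilde G$ and $\bar G$ can be carried along any homotopy of $G$ relative to $C$. So we may assume that $G(x,t)=x$ on a collar $C\times[0,\frac12]$ of $W$. Let $h$ be the collar coordinate, extended over $W$ by the constant $\frac12$.

By (1.8) we have $2\dim W<\dim W+d=m+1$. According to (A), a small homotopy, fixed on $C\times[0,\frac14]$, turns $(G,h):W\to M\times\mathbb R$ into an embedding. Its image has the required position, and we identify $W$ with this image. Now $G=\pi|W$, and the paths which make up $\tilde G$, run backwards, give (a).

With a product metric we have $G^*TM\oplus\mathbb R=T(M\times I)|W=TW\oplus\nu$. So (1.7) is a section of the bundle

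$$\operatorname{Iso}(\eta\oplus\xi|W,\ \eta\oplus\nu),\qquad \eta:=TW\oplus\mathbb R^k.$$

Over $C$ it equals $\mathrm{id}_\eta\oplus(\bar g_B^{\#})^{-1}$, and hence lies in the subbundle $\mathrm{id}_\eta\oplus\operatorname{Iso}(\xi|W,\nu)$. Since $\dim W<d$, fact (C) lets us deform it into this subbundle, cell by cell and relative to $C$. Inverting the result and smoothing it relative to $C$ gives (b). $\square$

**Proof of Theorem 1.1.** *Sufficiency.* We may assume that $C\neq\emptyset$. Take $W$ as in Lemma 3.1.

Consider the section $f_2\circ\pi$ of $P$ over $M\times I$. Deform its restriction to the subpolyhedron $(M\times\{0\})\cup W$ by keeping it fixed on $M\times\{0\}$ and using (a) on $W$. By (B) this deformation extends over $M\times I$. It ends with a section $H$ such that

$$H_0=f_2\qquad\text{and}\qquad H|W=0.\tag{3.1}$$

Next we isolate $W$ from the other zeros of $H$. On a tubular neighbourhood of $W$, identified with $\nu$, the bundle $\xi$ is isomorphic to the pullback of $\xi|W$. So $\Phi$ defines there a smooth section $\sigma$ of $\xi$ with zero set $W$ and normal derivative $\Phi$. By (b), in terms of a normal coordinate $v$ for $C$ in $M$, the sections $\sigma|M$ and $f_2$ both have the form $\bar g_B^{\#}(v)+O(|v|^2)$. Hence $W$ has an open neighbourhood $U$ in the domain of $\sigma$ such that $H(U)\subset\xi$ and

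$$\langle\sigma,f_2\rangle>0\quad\text{on }(U\cap M)\setminus C.\tag{3.2}$$

Choose a function $\rho:M\times I\to I$ which is $1$ near $W$ and has support in $U$. Put

$$H':=(1-\rho)H+\rho\,\sigma\ \text{ on }U,\qquad H':=H\ \text{ elsewhere.}\tag{3.3}$$

Near $W$ we have $H'=\sigma$. So $W$ is open in the compact zero set of $H'$, and the remaining zeros form a compact set $K$. By (3.1) and (3.2) the zero set of $H'_0$ is just $C$, so $K$ misses $M\times\{0\}$. Moreover $W$ misses $M\times\{1\}$ and satisfies (1.8).

By Proposition 2.1, $H'_0$ is homotopic over $B$ to a map which agrees nowhere with $f_1$. Replacing $\rho$ by $s\rho$, $s\in I$, in (3.3) shows that $H'_0$ is homotopic over $B$ to $f_2$. Thus $(f_1,f_2)$ is loose over $B$.

*Necessity.* Let $F_1,F_2$ be homotopies over $B$ from $f_1,f_2$ to a coincidence free pair. We may take them to be stationary near $t=0$. After a small perturbation away from $t=0$, the map $(F_1,F_2):M\times I\to N\times_BN$ is smooth and transverse to the diagonal, and still misses it at $t=1$. Its coincidence set $W$ is then a compact manifold with boundary $C$.

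For $(x,t)\in W$ put $\tilde G(x,t):=(x,\theta)$, where $\theta$ follows $F_1(x,\cdot)$ from time $0$ to time $t$ and then $F_2(x,\cdot)$ back to time $0$. This extends $\tilde g_B$. The map $dF_2-dF_1$ identifies $\nu(W,M\times I)$ with $F_1^*TF(p_N)|W$. Also $F_1^*TF(p_N)\cong\xi$ by an isomorphism which is the identity over $M\times\{0\}$. Together these give $\bar G$ as in (1.7), and so $\tilde\omega_B(f_1,f_2)=0$. $\square$

*Remark 3.4.* The proof of Lemma 3.1 needs only $\dim W<d$, and the proof of necessity needs no dimension hypothesis. The full strength of (1.8) is used just once, to achieve (2.3). Note also that, for a generic pair, the proof of sufficiency leaves $f_1$ fixed.
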